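\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Euler--Maxwell for electrons in 2D: a short proof]{The Euler--Maxwell system for electrons in 2D:\\ a short proof of global stability}
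\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-fluid Euler--Maxwell system describes a gas of electrons that moves over a fixed ion background and is coupled to the electromagnetic field. Deng, Ionescu and Pausader proved that, in two dimensions, the constant state is globally stable under small localized irrotational perturbations. We give a much shorter proof of their theorem.

We control the Fourier transform of the profile essentially in the space of functions of bounded radial variation, and we expand the profile in a Fourier series in time. The resonant interactions then reduce to elementary bounds for one measure on the set of frequency triangles. No analysis of secondary or iterated resonances is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a plasma, free electrons and ions move in an electromagnetic field which they generate themselves. Treating each species as a compressible fluid leads to the two-fluid Euler--Maxwell system. The field makes small disturbances disperse faster than in a neutral gas, and this can prevent shocks. Guo \cite{Guo} first proved this for the Euler--Poisson system in 3D, and Guo--Ionescu--Pausader \cite{GIP} proved it for the full two-fluid system in 3D.

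Freezing the ions gives the one-fluid model. Its irrotational solutions obey a quasilinear system of two Klein--Gordon equations, one with the speed of sound and one with the speed of light. When there is only one speed, small solutions can be controlled by vector fields and normal forms \cite{Kl,Sh,DFX}. With two speeds there are quadratic resonances, as Germain \cite{Ge} observed. In 3D the one-fluid model was treated by Germain--Masmoudi \cite{GeMa} and Ionescu--Pausader \cite{IP2}, and general multispeed systems by Deng \cite{De}.

In 2D linear waves decay only like $1/t$. The Euler--Poisson system, which has one speed, was treated in \cite{IP1,LiWu}. With two speeds even the rate $1/t$ is lost at the first iteration \cite{BeGe}. Global stability for the 2D one-fluid Euler--Maxwell system was nevertheless proved by Deng--Ionescu--Pausader \cite{DIP}, and semilinear multispeed systems in the plane were later studied by Zhu \cite{Zhu}. The argument of \cite{DIP} is long, and we know of no other proof of their theorem. The purpose of this paper is to give a short one.

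\subsection{The system and the main theorem}

Write $u^\perp=(-u_2,u_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl u=\partial_1u_2-\partial_2u_1$. In normalized variables the density $1+\rho$, the velocity $u$ and the fields $E,b$ satisfy
\begin{equation}\label{EM}
\begin{aligned}
&\partial_t\rho+\dv((1+\rho)u)=0,&&\partial_tu+u\cdot\nabla u+h'(\rho)\nabla\rho=-E+bu^\perp,\\
&\partial_tb+\curl E=0,&&\partial_tE+\nabla^\perp b=(1+\rho)u
\end{aligned}
\end{equation}
on $\R^2$, where the enthalpy $h$ is normalized by $h(0)=0$. The flow preserves the constraints
\begin{equation}\label{constr}
\dv E+\rho=0,\qquad \curl u=b.
\end{equation}
Let $X=(\rho,u,E,b)$ and $\Omega=x_1\partial_2-x_2\partial_1$. Let $\HH=H^{N_0}\cap H^{N_1}_\Omega$, where $\|f\|_{H^N_\Omega}=\max_{j\le N}\|\Omega^jf\|_2$. The norm $Z$ of \cite{DIP}, which depends on a parameter $\delta$, is recalled in Definition \ref{defZ}.

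\begin{theorem}[{\cite[Theorem 1.1]{DIP}}]\label{main}
Let $h$ be smooth near $0$, with $d:=h'(0)\in(0,1)$. Fix integers $N_1\ge10^{11}$, $N_0\ge2N_1$, and fix $0<\delta\le10^{-6}$. There is $\overline\eps>0$ with the following property. If $X_0$ satisfies \eqref{constr} and
\begin{equation}\label{data}
\|X_0\|_{\HH}+\|X_0\|_Z=\eps_0\le\overline\eps,
\end{equation}
then \eqref{EM}--\eqref{constr} has a unique solution $X\in C([0,\infty);\HH)$ with $X(0)=X_0$, and
\begin{equation}\label{concl}
\|X(t)\|_{\HH}+(1+t)^{0.999}\sup_{|\alpha|\le10}\|\partial^\alpha X(t)\|_{\infty}\lesssim\eps_0\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

The values proposed in \cite{DIP}, namely $\delta=4\cdot10^{-7}$, $N_1=8/\delta^2$, $N_0=20/\delta^2$, are covered. The condition $N_0\ge2N_1$ is used there as well. Unlike \cite{DIP}, we use the $Z$ norm only at time $0$, and we propagate a different norm.

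\subsection{Difficulties and main ingredients}

Two things must be controlled: the energy, although the decay is not integrable, and the decay, although there are space-time resonances in the sense of \cite{GMS}. As in \cite{De,DIP}, the energy bound lets us assume, in the decay estimates at time $T$, that frequencies and angular frequencies are at most a tiny power of $T$. An interaction is then an integral over the side lengths of a triangle of frequencies. The geometry we need is brief. In a resonance, an electromagnetic \emph{parent} wave splits into two \emph{daughters}. At least one daughter is acoustic, and the parent is faster than both.

\subsubsection{Energy estimates} We follow the plan of \cite{DIP}. At high frequency every cubic term either gains a derivative or is nonresonant, and at low frequency the resonant terms are small by a $TT^*$ argument. Both steps become shorter. Our energy is the second variation of the conserved energy, so the system need not be paralinearized. In the $TT^*$ argument, separating angular modes leaves a one-dimensional operator. Its nondegeneracy amounts to the positivity of the leading coefficient of a quartic polynomial; a related quartic occurs in \cite[Section 8]{DIP}.

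\subsubsection{Dispersive analysis} The main simplification is here, and it has two sources.

The first is the norm. Like \cite{IP1,IP2,DIP} we split the profile into atoms, but our atom $f_R$ is, roughly, the part created in the space-time region $t+|x|\approx R$. Up to small powers of $R$, we prove that $f_R$ is $O(R^{-1/2})$ in $L^2$ and that $\widehat{f_R}$ is $O(R^{-1})$ in $L^1(dr\,d\omega)$. The second bound controls the radial variation of $\widehat{f_R}$, which gives the decay. The $Z$ norm asks for $R^{-1}$ in $L^2$ away from the resonant circles. We ask only for $R^{-2/3}$, and only for slow waves. This leaves enough room to ignore secondary resonances. It suffices because the inputs of space-time resonances are slow and the outputs are fast, an instance of the separation condition of \cite{Ge}.

The second is the treatment of time dependence. We estimate the Duhamel integral with an extra factor $e^{is\tau}$, at no extra cost. As a result the profile has an absolutely convergent Fourier series on each dyadic time interval, and resonant estimates need only be proved for free waves. This replaces the structure theory for the time derivative of the profile, and the iterated normal forms, of \cite[Sections 6 and 7]{DIP}. It is a form of the transference principle from the theory of $X^{s,b}$ spaces \cite{Bo,KM}, applied after the frequencies have been truncated. Transversality and angular regularity have been used to estimate resonant interactions in semilinear problems, for example in \cite{BHHT,GNW,CH}.

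\subsection{Organization of the paper} Section \ref{S2} defines the norms and reduces the theorem to a bootstrap proposition. Section \ref{S3} contains the tools. Sections \ref{S4} and \ref{S5} prove the energy estimate, and Sections \ref{S6} and \ref{S7}, which do not depend on them, prove the dispersive estimate. Section \ref{S8} treats the phases. It does not involve the solution and can be read right after subsection \ref{polar}. We quote only the local theory of symmetric hyperbolic systems and textbook inequalities. No lemma of \cite{DIP} is used.

\section{Function spaces and the main proposition}\label{S2}

\subsection{Notation and norms}

Implicit constants may depend on $h,N_0,N_1$. Throughout, $R,T\in\{1,2,4,\dots\}$ and $k\in2^{\mathbb Z}$. Fix an even smooth $\varphi:\R\to[0,1]$, equal to $1$ on $[-5/4,5/4]$ and supported in $[-8/5,8/5]$. Let $P_{\le M}=\varphi(|\nabla|/M)$ and $P_k=P_{\le k}-P_{\le k/2}$. We write $\xi=re^{i\omega}$. Let $\Pi_n$ be the projection on the angular mode $e^{in\omega}$, and $\Pi_{\le K}=\sum_{|n|\le K}\Pi_n$. The operator $\Pi_n$ commutes with the Fourier transform and with radial multipliers, and does not increase rotation invariant norms. We set
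\begin{equation}\label{param}
\kappa=10^{-5},\qquad K=K_T=T^{10^{-9}},\qquad\theta=\theta_T=c_0/(6K),
\end{equation}
where $c_0=c_0(d)$ is the small constant of Lemma \ref{geom}.

Let $J=(1+\rho)u$ and $B=h(\rho)+|u|^2/2$. By \eqref{constr} the system reads
\begin{equation}\label{ham}
\partial_t\rho=-\dv J,\quad\partial_tu=-\nabla B-E,\quad\partial_tE=J-\nabla^\perp b,\quad\partial_tb=-\curl E.
\end{equation}
It has the conservation law
\begin{equation}\label{cons}
\partial_t\mathfrak e+\dv(BJ-bE^\perp)=0,\qquad\mathfrak e=\int_0^\rho h+\tfrac12\big((1+\rho)|u|^2+|E|^2+b^2\big).
\end{equation}
In terms of $Y=(u,E)$, with $\rho=-\dv E$, it becomes
\begin{equation}\label{Ysys}
\begin{split}
\partial_tu+E-d\nabla\dv E&=-\nabla\big(|u|^2/2+h(\rho)-d\rho\big),\\
\partial_tE-u+\nabla^\perp\curl u&=\rho u.
\end{split}
\end{equation}
The right-hand side $\NN(Y)$ is a local expression, defined for every small pair of vector fields. Let $\lambda_\sigma(r)=(1+d_\sigma r^2)^{1/2}$, where $d_e=d$ and $d_b=1$, let $\Lambda_\sigma=\lambda_\sigma(|\nabla|)$, and put
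\[
\LL_eY=|\nabla|^{-1}(\dv u-i\Lambda_e\dv E),\qquad\LL_bY=|\nabla|^{-1}(\Lambda_b\curl u-i\curl E).
\]
These operators turn the left side of \eqref{Ysys} into $(\partial_t+i\Lambda_\sigma)\LL_\sigma Y$. So $U_\sigma=\LL_\sigma Y$ has the \emph{profile} $V_\sigma=e^{it\Lambda_\sigma}U_\sigma$, with
\[
\partial_tV_\sigma=e^{it\Lambda_\sigma}\LL_\sigma\NN(Y).
\]
The index $-\sigma$ denotes complex conjugates, with $\lambda_{-\sigma}=-\lambda_\sigma$ and $d_{-\sigma}=d_\sigma$.

We call a multiplier \emph{admissible} if it has the form $q=q_0(r)e^{il\omega}$, with $|l|\lesssim1$ and $|q_0^{(j)}(r)|\lesssim_j(1+r)^{12}$ on $[0,\infty)$. By the Hodge decomposition, the components of $Y$, $\dv E$ and $\curl u$ are finite sums of terms $q(D)\LL_\sigma Y$, with $\sigma\in\{\pm e,\pm b\}$, $|l|\le1$, and $q_0$ a multiple of $1$, $1/\lambda_\sigma$ or $r/\lambda_\sigma$. In particular $\|X\|_\HH\approx\|(U_e,U_b)\|_\HH$. Moreover $\LL_\sigma\NN(Y)$ is a finite sum of terms
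\begin{equation}\label{quad}
q_3(D)\big[q_1(D)\LL_{\sigma_1}Y\cdot q_2(D)\LL_{\sigma_2}Y\big],\qquad q_i\text{ admissible},
\end{equation}
plus, if $\sigma=e$, a cubic term $|\nabla|h_3(\rho)$ with $h_3$ smooth and $h_3(\rho)=O(\rho^3)$.

\begin{definition}[The norm of \cite{DIP}]\label{defZ}
For $kR\ge1$ let $Q_{R,k}f=[\varphi(|x|/R)-\varphi(2|x|/R)]P_kf$, where the second cutoff is omitted if $R=\max(1,1/k)$. For $\sigma\in\{e,b\}$ let
\[
\Psi_\sigma^\dagger(\xi)=C_d(1+|\xi|)\min\big|\lambda_\sigma(|\xi|)-\lambda_{\sigma'}(|\xi-\eta|)-\lambda_{\sigma''}(|\eta|)\big|.
\]
Here $C_d\ge1$ is a fixed constant, the minimum is over $\sigma'\ne-\sigma''$, and $\eta$ is the critical point of the expression inside the absolute value. Let $A_{n,R}^\sigma$, $1\le2^n\le2R$, be the Fourier multipliers of the dyadic partition of unity built from $\varphi$ that localize to $\Psi_\sigma^\dagger\approx2^{-n}$. The first of them collects all larger values of $\Psi^\dagger_\sigma$, and the last all smaller values. Then
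\[
\|X\|_Z=\sup_{\sigma\in\{e,b\},\,j\le N_1/2}\ \sup_{R,k,n}\ \max(k,1)^6R^{1-20\delta}2^{-(1/2-19\delta)n}\|A^\sigma_{n,R}Q_{R,k}\Omega^jU_\sigma\|_2 .
\]
\end{definition}

We will only use $j=0$. The norms that we propagate are the following.

\begin{definition}
Let $\gamma=\sqrt{2/(1-d)}$. The \emph{slow} frequencies are $S_{\pm e}=\R^2$ and $S_{\pm b}=\{|\xi|\le\gamma\}$. With $w_R(\xi)=(|\xi|+R^{-1})^{-1}(1+|\xi|)^{-1}$, let
\[
\|f\|_{\sigma,R}=R^{1/2-\kappa}\|f\|_2+R^{2/3}\|\mathbf 1_{S_\sigma}\widehat f\,\|_2+R^{1-8\kappa}\|w_R\widehat f\,\|_1 .
\]
\end{definition}

By the Cauchy--Schwarz inequality,
\begin{equation}\label{L2enough}
\|f\|_{\sigma,R}\lesssim R^{1-8\kappa}\log(2R)\|f\|_2.
\end{equation}

\begin{lemma}\label{datalem}
If \eqref{data} holds, then $U_\sigma(0)=\sum_Rf^0_{\sigma,R}$, where $f^0_{\sigma,R}$ is supported in $|x|\le2R$, and
\[
\|f^0_{\sigma,R}\|_{\sigma,R}\lesssim\eps_0,\qquad\|X_0\|_{L^2(|x|\ge R)}\lesssim\eps_0R^{-1/2+\kappa}.
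\]
\end{lemma}

\begin{proof}
Let $f^0_{\sigma,R}=\sum_{k\ge1/R}Q_{R,k}U_\sigma(0)$. Then
\[
\|A^\sigma_{n,R}f^0_{\sigma,R}\|_2\lesssim\eps_0\log(2R)R^{-1+20\delta}2^{(1/2-19\delta)n}.
\]
For $n\lesssim1$ we use \eqref{L2enough} and $20\delta<8\kappa$. If $\Psi^\dagger_\sigma(\xi)\le c_0$, then Lemma \ref{geom} applies, and the waves $\sigma',\sigma''$ are the daughters because their speeds are equal. Thus $\sigma=b$, $|\xi|>\gamma$, and the phase is $\lambda_b(|\xi|)-\Gamma(|\xi|)$. By \eqref{Gamma}, for large $n$ the symbol of $A^\sigma_{n,R}$ is therefore supported outside $S_\sigma$, on a set of radii of measure $O(2^{-n})$. These terms add up to $O(\eps_0\log(2R)R^{-1/2+\delta})$ in $L^2$, and their Fourier transforms to $O(\eps_0\log(2R)R^{-1+20\delta})$ in $L^1(w_R\,d\xi)$. This proves the first bound.

The multipliers that express $X$ through the $U_\sigma$ are bounded, and their kernels are $O(|x|^{-2})$ away from $0$. So the atom $f^0_{\sigma,R'}$ contributes $O(\eps_0R'^{-1/2+\kappa})$ to the second norm. If $R'\le R/4$, it contributes $O(R^{-1}\|f^0_{\sigma,R'}\|_1)=O(\eps_0R^{-1}R'^{1/2+\kappa})$. We sum over $R'$.
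\end{proof}

\subsection{The atomic decomposition and the bootstrap proposition}

Let $X$ be a solution on $[0,T_*]$ which is small in $\HH$. Define
\[
Y^R=\big(1-\varphi(|x|/8R)\big)Y,\qquad F_{\le R}=\mathbf 1_{[0,R]}(t)\big[\NN(Y)-\NN(Y^R)\big],\qquad F_R=F_{\le R}-F_{\le R/2},
\]
with $F_{\le1/2}=0$. The \emph{atoms} of the solution are
\[
f_{\sigma,R}(t)=f^0_{\sigma,R}+\int_0^te^{is\Lambda_\sigma}\LL_\sigma F_R(s)\,ds.
\]
Then $V_\sigma=\sum_Rf_{\sigma,R}$ in $L^2$, and $f_{\sigma,R}(t)$ is constant for $t\ge R$. For $R\ge2$,
\begin{equation}\label{FR}
F_R=\mathbf 1_{(R/2,R]}\NN(Y)-\mathbf 1_{[0,R]}\NN(Y^R)+\mathbf 1_{[0,R/2]}\NN(Y^{R/2}).
\end{equation}
The quantity to be propagated is
\[
\mathcal Z(T_*)=\sup_{\sigma,R}\ \sup_{t\le T_*}\ \sup_{|\tau|\le\theta_R/2}\Big\|\int_0^te^{is\tau}e^{is\Lambda_\sigma}\LL_\sigma F_R(s)\,ds\Big\|_{\sigma,R}.
\]

\begin{proposition}\label{boot}
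Let $X\in C([0,T_*];\HH)$ solve \eqref{EM}--\eqref{constr} with data satisfying \eqref{data}. If $\eps_0\le\eps_1\ll1$ and $\sup_{t\le T_*}\|X(t)\|_\HH+\mathcal Z(T_*)\le\eps_1$, then
\[
\sup_{t\le T_*}\|X(t)\|_\HH+\mathcal Z(T_*)\lesssim\eps_0+\eps_1^{3/2}.
\]
\end{proposition}

This is the combination of Propositions \ref{energy} and \ref{disp}.

\begin{proof}[Proof of Theorem \ref{main}]
The system \eqref{EM} is symmetrizable hyperbolic. Hence small data in $H^{N_0}$ give a unique solution in $C([0,1];H^{N_0})$, see \cite{Kato}. Let $\widetilde\Omega$ act as $\Omega$ on scalars and as $u\mapsto\Omega u-u^\perp$ on vector fields. Then $\widetilde\Omega^jX$ solves the linearized system, with a source built from $\widetilde\Omega^iX$, $i<j$, and their first derivatives. By induction and the linear theory, $\widetilde\Omega^jX\in C_tH^{N_1-j}$ for $j\le N_1$. So the solution is continuous in $\HH$, and it can be continued as long as it is small.

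As long as $X$ is small in $\HH$, the function $\mathcal Z$ is finite and continuous, with $\mathcal Z(0)=0$. Indeed, the term with a given $R$ is continuous in $T_*$, and for $R>2T_*$ it is $O(T_*R^{-1/2})$ by \eqref{L2enough}, \eqref{FR} and \eqref{ext1}. Proposition \ref{boot} and a continuity argument now give a global solution, with $\eps_1=C\eps_0$. The decay in \eqref{concl} follows from \eqref{decayX}.
\end{proof}

\section{Main lemmas}\label{S3}

\subsection{Conventions}

From now on we assume the hypotheses of Proposition \ref{boot}. Then, for all $t\le T_*$ and $j\ge0$,
\begin{equation}\label{atom}
\|f_{\sigma,R}(t)\|_{\sigma,R}\lesssim\eps_1,\qquad|\partial_r^j\widehat{f_{\sigma,R}}(t,re^{i\omega})|\lesssim_j\eps_1(1+r)R^{j+1}.
\end{equation}
The second bound holds because $f^0_{\sigma,R}$ and $F_R$ are supported in $|x|\le16R$, $t\le R$, and because $\|f^0_{\sigma,R}\|_1+\|F_R\|_{L^1_{t,x}}\lesssim\eps_1R$.

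We work at one scale $T$ at a time, and write $I_T=[T/2,T]\cap[0,T_*]$. We assume that $T$ is large. For bounded times and scales the estimates we need follow at once from $\|X\|_\HH\le\eps_1$.

The notation $A\la A'$ means $A\lesssim K^pA'$, where $p$ is a numerical exponent independent of $N_0,N_1$. Such losses come from Bernstein's inequality, admissible multipliers, cutoffs, sums over $O(K)$ modes, and factors $\log T$. They never accumulate beyond $K^{1000}=T^{\kappa/10}$. A term is \emph{negligible} if it is $O(T^{-20})$ times the relevant norms or powers of $\eps_1$. Since $|\nabla|$ and $\Omega$ commute and $K^{N_1}\ge T^{100}$,
\begin{equation}\label{trunc}
\|\langle\nabla\rangle^{20}\langle\Omega\rangle^2(1-P_{\le K}\Pi_{\le K})f\|_2\lesssim T^{-99}\|f\|_\HH .
\end{equation}

\subsection{Operator estimates}

If $m$ is supported in a ball of radius $O(M)$ in $\R^2$ or $\R^4$, then scaling and Plancherel's theorem give
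\begin{equation}\label{kernel}
\|\mathcal F^{-1}m\|_1\lesssim\sum_{j\le3}M^j\|\nabla^jm\|_\infty.
\end{equation}
The linear or bilinear operator with symbol $m$ obeys H\"older's inequality with this constant.

For a symbol $A(x,\xi)$ supported in $|\xi|\lesssim k$, let $\Op(A)=A(x,D)$, and let $[A]$ be the maximum of $k^{|\beta|}\|\partial_x^\alpha\partial_\xi^\beta A\|_\infty$ over $|\alpha|\le2$, $|\beta|\le6$.

\begin{lemma}\label{calc}
(i) In the operator norm on $L^2$, we have $\Op(A)=O([A])$ and
\begin{align*}
\Op(A)^*&=\Op(\overline A)+O(k^{-1}[\nabla_xA]),\\
\Op(A)\Op(A')&=\Op(AA'-i\nabla_\xi A\cdot\nabla_xA')+O(k^{-2}[A][A']).
\end{align*}

(ii) Let $m\in C_c^\infty(\R^2\setminus\{0\})$ and $m_k=m(D/k)$. Then $\|[m_k,g]\|_{L^2\to L^2}\lesssim k^{-1}\|\nabla g\|_\infty$ and
\[
\sum_{k\ge1}\|[m_k,g]\nabla f\|_2^2\lesssim\|\nabla g\|^2_{W^{1,\infty}}\|f\|_2^2.
\]
\end{lemma}

\begin{proof}
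(i) We have $\Op(A)f(x)=\int\widetilde A(x,y)f(x+y/k)\,dy$, with $|\partial_x^\alpha\widetilde A|\lesssim[A]\langle y\rangle^{-6}$ for $|\alpha|\le2$. Apply Taylor's formula to $\widetilde A(x-y/k,y)$ and to $\widetilde A'(x+y/k,y')$.

(ii) The first bound follows from the same representation. It controls the part of $f$ with frequency $\approx k$ in the second bound. For the part with frequency $\ll k$, or $\approx k'\gg k$, only the frequencies of $g$ of size $\gtrsim k$, respectively $\gtrsim k'$, matter. These parts contribute $O(k^{-1}\|\nabla^2g\|_\infty\|f\|_2)$ in total.
\end{proof}

\subsection{Integration by parts}

\begin{lemma}\label{ibp}
Let $a$ be smooth and compactly supported, with $\|\nabla^ja\|_1\lesssim_jT^{100}N^j$ for all $j$. Suppose that on its support $|\nabla\phi|\ge\beta$ and $|\nabla^j\phi|\lesssim_j1$ for $j\ge2$. If $s\beta\gtrsim K(N+\beta^{-1})$, then $\int e^{is\phi}a=O(T^{-100})$.
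\end{lemma}

\begin{proof}
Each integration by parts gains a factor $(N+\beta^{-1})/(s\beta)\lesssim K^{-1}$.
\end{proof}

Fix $\sigma_1,\sigma_2,\sigma_3\in\{\pm e,\pm b\}$. For $\xi_1+\xi_2+\xi_3=0$ write $r_i=|\xi_i|$, $\lambda_i=\lambda_{\sigma_i}(r_i)$ and
\[
\Phi=\lambda_1+\lambda_2+\lambda_3 .
\]
For an interval $I\subset[0,T]$ and $\tau\in\R$, define the resonant form
\[
\TT_{I,\tau}(f_1,f_2,f_3)=\int_I\int_{\xi_1+\xi_2+\xi_3=0}e^{is(\tau-\Phi)}\varphi(\Phi/\theta)\prod_{i=1}^3\widehat{f_i}(s,\xi_i)\,d\xi_1d\xi_2\,ds .
\]
For a wave $a$ of type $\sigma$ we write $\DD a=(\partial_t+i\Lambda_\sigma)a$. The next lemma is Shatah's normal form \cite{Sh}.

\begin{lemma}\label{NF}
Let $a_i=e^{-it\Lambda_{\sigma_i}}f_i(t)$, $i=1,2$, have frequencies at most $2K$. Let $|\tau|\le\theta/2$ and $\sigma_3=-\sigma$. Then $\int_Ie^{is\tau}e^{is\Lambda_\sigma}(a_1a_2)\,ds=\RR+\RR'$, where $\int\RR f_3\,dx=C\,\TT_{I,\tau}(f_1,f_2,f_3)$ for all $f_3\in L^2$, and
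\[
\|\RR'\|_2\la\sup_I\|a_1\|_4\|a_2\|_4+\int_I\big(\|\DD a_1\|_3\|a_2\|_6+\|a_1\|_6\|\DD a_2\|_3\big)ds .
\]
\end{lemma}

\begin{proof}
The term $\RR'$ carries the cutoff $1-\varphi(\Phi/\theta)$. Integrate by parts in $s$, and apply \eqref{kernel} to the symbol $(1-\varphi(\Phi/\theta))/(\Phi-\tau)$, cut off smoothly to frequencies $O(K)$.
\end{proof}

\subsection{Frequency triangles}\label{polar}

Consider the triangle with sides $r_1,r_2,r_3$. Let $\alpha_i$ be the angle opposite to $r_i$, let $\triangle$ be the area, and put
\[
\ell_i=r_1+r_2+r_3-2r_i,\qquad\ell=\min_i\ell_i\le\min_ir_i .
\]
The triangle is flat exactly when $\ell=0$. Heron's formula gives
\[
16\triangle^2=(r_1+r_2+r_3)\ell_1\ell_2\ell_3\approx r_1r_2r_3\,\ell .
\]
Also $\tan^2(\alpha_1/2)=\ell_2\ell_3/(\ell_1(r_1+r_2+r_3))$. Since $\arctan e^t$ has bounded derivatives,
\begin{equation}\label{angles}
|\nabla_r^j\alpha_i|+|\nabla_r^j\log\triangle|\lesssim_j\ell^{-j},\qquad j\ge1 .
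\end{equation}
The cutoff $\chi_{\ell_0}=\prod_i(1-\varphi(\ell_i/\ell_0))$ vanishes for $\ell\le\ell_0$ and equals $1$ for $\ell\ge2\ell_0$.

Let $2K\le M\le T$. Suppose that $\widehat{f_i}=g_i(r)e^{in_i\omega}$ are independent of time, and supported in $r_1\le2K$ and $r_2,r_3\le M$. The form vanishes unless $n_1+n_2+n_3=0$. In that case we integrate out the rotations, add the two orientations of the triangle, and use $r_1dr_1=2\triangle\,d\alpha_1$. This gives the classical formula
\begin{equation}\label{tri}
\TT_{I,\tau}=\pm2\pi\int_I\int e^{is(\tau-\Phi)}\varphi(\Phi/\theta)\,g_1g_2g_3\cos(n_2\alpha_1-n_1\alpha_2)\frac{r_1r_2r_3}{\triangle}\,dr\,ds,
\end{equation}
where $r=(r_1,r_2,r_3)$ runs over all triangles. For $z\in\R$ let
\[
d\nu_z=T\,\ell^{-1/2}\,\mathbf 1_{\Sigma_z}\,dr,
\]
where $\Sigma_z$ is the set of triangles with $r_1\le2K$, $r_2,r_3\le M$, $|\Phi|\le2\theta$ and $|\Phi-z|\le1/T$. The time integral in \eqref{tri} is at most $\min(T,2/|\Phi-\tau|)$. Hence, if $\TT^m_{I,\tau}$ denotes \eqref{tri} with an extra cutoff $m(r)$, $|m|\le1$, then uniformly in $I$ and $\tau$,
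\begin{equation}\label{dom}
|\TT^m_{I,\tau}|\lesssim\log T\,\sup_z\int_{\supp m}G_1G_2G_3\,d\nu_z,\qquad G_i=r_i^{1/2}|g_i(r_i)| .
\end{equation}
Note that $\|G_i\|_{L^2(dr)}\approx\|f_i\|_2$. The following lemma is proved in Section \ref{S8}, where parents and daughters are defined.

\begin{lemma}\label{measure}
Let $\nu=\nu_z$, and let $\nu'$ be its restriction to $\{\ell\le\ell_0\}$, where $\ell_0\le1/4$. For functions $G_i=G_i(r_i)\ge0$ and indices $i\ne j$,
\begin{align}
\int G_1G_2G_3\,d\nu&\la M^2\|G_1\|_2\|G_2\|_2\|G_3\|_2,\label{M1}\\
\int G_iG_j\,d\nu'&\la M^3\ell_0^{1/4}\|G_i\|_2\|G_j\|_2,\label{M2}\\
\int G_i\,(r_j+T^{-1})^{-1/2}\,d\nu'&\la M^4\ell_0^{1/2}\|G_i\|_2,\label{M3}\\
\int G_i\,d\nu'&\lesssim M^3\ell_0^{1/2}\|G_i\|_1\qquad\text{if $i$ is a daughter.}\label{M4}
\end{align}
\end{lemma}

\subsection{Fourier series in time}

For $f:I\to L^2$, let $\|f\|_{\WW(I)}$ be the infimum of $\sum_j\|f^{j}\|_2$ over all representations $f(t)=\sum_je^{it\tau_j}f^{j}$ on $I$ with real $\tau_j$. A factor $e^{it\tau_j}$ only changes $\tau$ in $\TT_{I,\tau}$. So bounds for time independent $L^2$ functions that are uniform in $\tau$ extend to $\WW(I)$. For example, let $f_1$ have a single angular mode, and let the frequencies be bounded as above. Then \eqref{dom}, \eqref{M1} and the Cauchy--Schwarz inequality in $n_2$ give
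\begin{equation}\label{L2tri}
|\TT_{I,\tau}(f_1,f_2,f_3)|\la M^2\|f_1\|_{\WW(I)}\|f_2\|_{\WW(I)}\|f_3\|_{\WW(I)}.
\end{equation}

\begin{lemma}
If $I\subset[0,T]$, then
\begin{align}
\|f\|_{\WW(I)}&\lesssim\sup_I\|f\|_2+T\sup_I\|\partial_tf\|_2,\label{W1}\\
\|f\|_{\WW(I)}&\la\sup_I\|f\|_2+\|\partial_tf\|_{L^2(I;L^2)}+\sup_{|\tau|\le\theta/2}\Big\|\int_Ie^{it\tau}\partial_tf\,dt\Big\|_2 .\label{W2}
\end{align}
\end{lemma}

\begin{proof}
Let $t_0=\min I$ and $\tau_j=\pi j/|I|$. Expand $f=\sum_{j\ge0}f^{j}\cos\tau_j(t-t_0)$. For $j\ge1$,
\[
f^{j}=-\frac2{\pi j}\int_I\partial_tf\,\sin\tau_j(t-t_0)\,dt .
\]
By the inequalities of Cauchy--Schwarz and Bessel, $\sum_{j\ge j_0}\|f^{j}\|_2\lesssim(|I|/j_0)^{1/2}\|\partial_tf\|_{L^2L^2}$ for $j_0\ge1$. With $j_0=1$ this gives \eqref{W1}. For \eqref{W2}, use it for the terms with $\tau_j>\theta/2$. The other terms add up to at most $C\log T$ times the last supremum.
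\end{proof}

\subsection{Linear estimates}

\begin{lemma}\label{radial}
Let $R\le T$, and let $g(r)e^{in\omega}$ be an angular mode of $\widehat{f_{\sigma,R}}(t)$. On $[0,2K]$,
\begin{gather}
R\|g\|_{L^1(dr)}+\|g\|_\infty+\|g'\|_{L^1(dr)}+R^{-1}\|g'\|_\infty\la\eps_1R^{8\kappa},\label{BV}\\
|g(r)|\la\eps_1r^{-1/2}R^\kappa,\qquad\text{and}\qquad|g(r)|\la\eps_1r^{-1/2}R^{-1/6}\ \text{ on }S_\sigma.\label{sup}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathcal J\subset[0,3K]$ be an interval of length $1/(RK)$, and let $\mathcal J'$ be its right half. By \eqref{atom} and Taylor's formula, $g$ is a polynomial of bounded degree on $\mathcal J$, up to an error that is negligible in $C^1$. All norms on such polynomials are equivalent, so
\[
\|g\|_{L^\infty(\mathcal J)}+|\mathcal J|\,\|g'\|_{L^\infty(\mathcal J)}\lesssim|\mathcal J|^{-1}\|g\|_{L^1(\mathcal J')}+\eps_1T^{-20}.
\]
On $\mathcal J'$ we have $rw_R\gtrsim K^{-2}$. Covering $[0,2K]$ by such intervals and using the third term of $\|\cdot\|_{\sigma,R}$ gives \eqref{BV}. For $r\in\mathcal J$, the first term on the right is $\lesssim(RK/r)^{1/2}\|g\|_{L^2(\mathcal J',r\,dr)}$. So the other two terms of the norm give \eqref{sup}, if we choose $\mathcal J$ inside the slow set when $r$ is slow.
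\end{proof}

A \emph{low wave} is a function $a=q(D)P_{\le K}\Pi_nU_\sigma$, with $q$ admissible and $|n|\lesssim K$. By \eqref{trunc}, each $q(D)U_\sigma$ is a sum of $O(K)$ low waves and a negligible term. Let
\[
\fa(t)=\|X(t)\|_{W^{10,\infty}}+\|\Omega X(t)\|_\infty,\qquad k_-=\min(k,1).
\]

\begin{lemma}\label{decay}
For $t\in I_T$, $p\in\{4,6\}$ and every low wave $a$,
\begin{gather}
\|a\|_\infty+\fa\la\eps_1T^{-1+8\kappa},\label{decayX}\\
\|a\|_p+\|X\|_{W^{1,p}}\la\eps_1T^{-1+2/p},\label{decayp}\\
\|\partial_tV_\sigma\|_2\la\eps_1^2T^{-1},\qquad\|\DD a\|_3+\|\DD a\|_\infty\la\eps_1^2T^{-4/3}.\label{dt}
\end{gather}
\end{lemma}

It is important that there is no loss of $T^\kappa$ in \eqref{decayp} and \eqref{dt}.

\begin{proof}
Let $a_R$ be the contribution of $f_{\sigma,R}$ to $a$. We claim that $\|a_R\|_\infty\la\eps_1R^{8\kappa}/\max(R,T)$. For $R>T$ this follows from the $L^1$ bound on $\widehat{f_{\sigma,R}}$. For $R\le T$, the frequencies $r\lesssim1/T$ are acceptable by \eqref{BV}. Each of the remaining $O(\log T)$ dyadic ranges $r\approx k$ contributes, after a rotation,
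\[
\int_0^{2\pi}\int e^{i(r|x|\cos\omega-t\lambda_\sigma(r))}e^{in'\omega}\widetilde g(r)\,dr\,d\omega,\qquad|n'|\lesssim K,\quad\|\widetilde g\,'\|_1\la\eps_1kR^{8\kappa}.
\]
We use van der Corput's lemma \cite[Chapter VIII]{St}: for compactly supported $\widetilde g$, we have $|\int e^{i\phi}\widetilde g\,|\lesssim\mu^{-1/j}\|\widetilde g\,'\|_1$ if $|\phi^{(j)}|\ge\mu$ on an interval containing the support, and either $j=2$, or $j=1$ and $\phi'$ is monotone.

If $|x|\ll Tk_-$, take $j=1$ and $\mu\approx Tk_-$. Otherwise, Lemma \ref{ibp} in $\omega$ restricts the integral to $|\sin\omega|\lesssim K^2(k|x|)^{-1/2}$, a set of measure $\la k_-^{-1}T^{-1/2}$. There we take $j=2$ and $\mu\approx TK^{-3}$. In both cases the result is $\la\eps_1R^{8\kappa}/T$, as claimed.

Summing over $R$ gives \eqref{decayX}. Interpolation with $\|a_R\|_2\la\eps_1R^{-1/2+\kappa}$ gives $\|a_R\|_p\la\eps_1T^{-1+2/p}R^{-1/10}$, and hence \eqref{decayp}. Finally, $\|\LL_\sigma\NN(Y)\|_2\lesssim\|X\|^2_{W^{1,4}}$ and $\|\NN(Y)\|_3\lesssim\|X\|_{W^{1,6}}^2$. So \eqref{dt} follows from Mikhlin's theorem and Bernstein's inequality.
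\end{proof}

\section{Energy estimates, I: the energy identity and high frequencies}\label{S4}

This section and the next prove the following.

\begin{proposition}\label{energy}
Under the hypotheses of Proposition \ref{boot}, $\|X(t)\|_\HH\lesssim\eps_0+\eps_1^{3/2}$ for $t\le T_*$.
\end{proposition}

\subsection{The energy identity}

Let $\VV$ be $\partial^\alpha$ with $|\alpha|=N_0$, or $\widetilde\Omega^{N_1}$. It commutes with $\nabla,\nabla^\perp,\dv,\curl$. Write $(\dot\rho,\dot u,\dot E,\dot b)=\VV X$ and
\[
\dot J=(1+\rho)\dot u+\dot\rho u,\quad\dot B=h'(\rho)\dot\rho+u\cdot\dot u,\qquad J'=\VV J-\dot J,\quad B'=\VV B-\dot B .
\]
Let $\mathcal E_\VV=\frac12\int(\dot B\dot\rho+\dot J\cdot\dot u+|\dot E|^2+\dot b^2)$ and $\mathcal E=\int\mathfrak e+\sum_\VV\mathcal E_\VV$. Then $\mathcal E\approx\|X\|_\HH^2$. From \eqref{ham}, with the usual justification by Friedrichs mollifiers,
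\begin{equation}\label{ident}
\begin{split}
\frac d{dt}\mathcal E_\VV={}&\frac12\int\big(h''(\rho)\partial_t\rho\,\dot\rho^2+\partial_t\rho\,|\dot u|^2+2\dot\rho\,\partial_tu\cdot\dot u\big)\\
&+\int\big(\dot E\cdot J'-\dot B\dv J'-\dot J\cdot\nabla B'\big).
\end{split}
\end{equation}
We use the Gagliardo--Nirenberg--Moser inequality \cite[Chapter 13]{Ta},
\begin{equation}\label{moser}
\Big\|\prod_i\partial^{\beta_i}g_i\Big\|_2\lesssim\sum_i\|g_i\|_{H^N}\prod_{j\ne i}\|g_j\|_\infty,\qquad\sum_i|\beta_i|\le N.
\end{equation}
Applied on each circle $|x|=r$, it also holds with $\Omega$ and $H^N_\Omega$ in place of $\partial$ and $H^N$. Since $N_0\ge2N_1$, Young's inequality gives
\begin{equation}\label{mixed}
\|\langle\nabla\rangle^2\langle\Omega\rangle^{N_1-1}X\|_2\lesssim\|X\|_\HH .
\end{equation}
Every term of $J'$ and $B'$ has at least two differentiated factors. We apply \eqref{moser} with $N=N_0-1$ or $N=N_1-1$, taking the $g_i$ among the components of $X,\nabla X$, and in the second case also of $\Omega X$. This gives $\|(J',B')\|_{H^1}\lesssim\eps_1\fa$, and shows that $B'$ differs from its quadratic part by $O(\eps_1\fa^2)$ in $H^1$.

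A \emph{top factor} is a function $W=\mathcal BX$, where $\mathcal B:\HH\to L^2$ is a time independent linear operator of norm $O(1)$ that commutes with radial multipliers. We call it \emph{smooth} if $\mathcal B$ maps to $H^1$ with norm $O(1)$. We call it \emph{acoustic} if it is a component of $\VV(\rho,u)$ for some $\VV$.

\begin{lemma}\label{cubic}
On $I_T$, up to an error $O(\eps_1^3T^{-3/2})$, $\frac d{dt}\mathcal E$ is a linear combination of integrals $\int aWW'\,dx$, with constant coefficients of total size $\la1$. Here $a$ is a low wave, $W,W'$ are top factors, and either $W$ is smooth or both $W,W'$ are acoustic.
\end{lemma}

\begin{proof}
Substitute \eqref{ham} for the time derivatives in \eqref{ident}. The terms of order at least four are $O(\eps_1^2\fa^2)$. A cubic term from the first line has two acoustic factors and one factor $X$ or $\nabla X$. So does a cubic term from the second line in which $\dv J'$ or $\nabla B'$ has a factor with $N_0$ derivatives. Such terms have the required form by \eqref{trunc}. Every other cubic term is a top factor times a product of components of one of the forms
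\begin{align*}
&\partial^\beta X\cdot\partial^{\beta'}X,&&|\beta|,|\beta'|\le N_0-1,\quad|\beta|+|\beta'|\le N_0+1,\\
&\partial^\beta\Omega^iX\cdot\partial^{\beta'}\Omega^{i'}X,&&|\beta|,|\beta'|\le1,\quad i,i'\le N_1-1,\quad i+i'\le N_1 .
\end{align*}
We split according to which factor has the lower frequency, respectively the lower angular frequency. With $P_1$ read as $P_{\le1}$ and $P_{\ge1}=1$, this gives the sums
\begin{gather*}
\sum_{k\ge1}\big(k^{2-|\beta|}\partial^\beta P_kX\big)\big(k^{|\beta|-2}\partial^{\beta'}P_{\ge k}X\big),\\
\sum_n\big(\langle n\rangle^{1-i}\partial^\beta\Omega^i\Pi_nX\big)\big(\langle n\rangle^{i-1}\partial^{\beta'}\Omega^{i'}\Pi_{\ge|n|}X\big),
\end{gather*}
and similar sums with the factors exchanged. The second factors are smooth top factors, by \eqref{mixed} in the second sum. The terms with $k>K$ or $|n|>K$ have a negligible sum. In the others, the first factor is a combination of low waves up to a negligible error.
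\end{proof}

In Sections \ref{S4} and \ref{S5}, $M$ is a dyadic number with $M\approx T^{10\kappa}$. Proposition \ref{energy} follows from Lemma \ref{cubic} and the next two lemmas, by summing over $T$. In both lemmas $I\subset I_T$ is an interval, $a$ is a low wave, and $W,W'$ are top factors.

\begin{lemma}\label{high}
If $W$ is smooth, or if $W,W'$ are acoustic, then
\[
\Big|\int_I\int a\,(1-P_{\le M/8})W\cdot W'\,dx\,dt\Big|\lesssim\eps_1^3T^{-\kappa}.
\]
\end{lemma}

\begin{lemma}\label{low}
We have $\big|\int_I\int a\,P_{\le M/8}W\cdot W'\,dx\,dt\big|\lesssim\eps_1^3T^{-\kappa}$.
\end{lemma}

\subsection{Proof of Lemma \ref{high}}

By \eqref{decayX}, $T\|a\|_\infty\eps_1^2M^{-1}\la\eps_1^3T^{-2\kappa}$. So a term is acceptable if it gains a factor $M^{-1}$ over the trivial $L^\infty\times L^2\times L^2$ bound. A factor $\fa\lesssim M^{-1}$ is such a gain. This settles the case of smooth $W$.

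In the acoustic case the space integral is $\sum_{k\ge M/4}\int a\,P_kW\,\widetilde P_kW'$, where $\widetilde P_k=P_{\le4k}-P_{\le k/8}$. Let $c=\sqrt{(1+\rho)h'(\rho)}$ and $\varrho=c\dot\rho/(1+\rho)$. From \eqref{ham} and $\curl\dot u=\dot b$,
\[
(\partial_t+u\cdot\nabla)\varrho+c\dv\dot u=O_{L^2}(\eps_1\fa),\qquad(\partial_t+u\cdot\nabla)\dot u+c\nabla\varrho+\dot E=O_{L^2}(\eps_1\fa).
\]
Let $m_k$ be $P_k$ or $\widetilde P_k$, possibly composed with a Riesz transform, and let
\[
\phi_k=m_k\big(\varrho-i|\nabla|^{-1}\dv\dot u\big).
\]
Lemma \ref{calc}(ii) and $\dv\dot E=-\dot\rho$ give
\begin{equation}\label{half}
\sum_{k\ge M/4}\Big(\|\phi_k\|_2^2+M^2\big\|(\partial_t+u\cdot\nabla+ic|\nabla|)\phi_k\big\|_2^2\Big)\lesssim\eps_1^2 .
\end{equation}
The divergence free part of $\dot u$ gains a derivative, since $\curl\dot u=\dot b$. Hence, up to $O(\eps_1/M)$ in $\ell^2_kL^2$, both $P_kW$ and $\widetilde P_kW'$ are constant multiples of real or imaginary parts of such sequences. It remains to treat $\int a\phi_k\phi_k'$ and $\int a\phi_k\overline{\phi_k'}$ for two sequences satisfying \eqref{half}. We write each as a time derivative, as in the modified energy method \cite{HITW}. The sign $\equiv$ means equality up to terms that are acceptable after summing in $k$ and integrating in $t$.

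By Lemma \ref{calc}(ii), $[|\nabla|,a]$ has norm $O(\|\nabla a\|_\infty)$ at frequency $k$. Therefore
\[
\frac d{dt}\int a\,\phi_k|\nabla|^{-1}\phi_k'\equiv-i\sqrt d\int a\big(|\nabla|\phi_k\cdot|\nabla|^{-1}\phi_k'+\phi_k\phi_k'\big)\equiv-2i\sqrt d\int a\,\phi_k\phi_k' .
\]
Each discarded term gains $k^{-1}$, $\fa$ or $M^{-1}$.

For the other product, let $\chi,\chi'$ be real cutoffs to $|\xi|\approx k$, with $\chi=1$ on the spectra of $\phi_k,\phi'_k$, and $\chi'=1$ near $\supp\chi$. If $a$ has type $\sigma$, put
\[
H=(u\cdot\xi+c|\xi|)\chi'(\xi),\qquad A(x,\xi)=\chi(\xi)\Big(\Lambda_\sigma-\sqrt d\,\frac\xi{|\xi|}\cdot D_x\Big)^{-1}a(x).
\]
Since $|\lambda_\sigma(r)|-\sqrt d\,r\gtrsim K^{-1}$ for $r\lesssim K$, \eqref{kernel} gives $[A]\la\|a\|_\infty$. Moreover
\[
\partial_tA+\sqrt d\,\frac\xi{|\xi|}\cdot\nabla_xA=-i\chi a+A_1,\qquad[A_1]\la\|\DD a\|_\infty\la\eps_1^2T^{-4/3}.
\]
We have $[H]\lesssim k$ and $[H-\sqrt d|\xi|\chi']+[\nabla_xH]\lesssim k\fa$. So Lemma \ref{calc}(i) gives
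\[
i\Op(H)^*\Op(A)-i\Op(A)\Op(H)=\Op\Big(\sqrt d\,\frac\xi{|\xi|}\cdot\nabla_xA\Big)+O\big((\fa+k^{-1})[A]\big).
\]
With \eqref{half}, this shows that $\frac d{dt}\langle\Op(A)\phi_k,\phi_k'\rangle\equiv-i\int a\phi_k\overline{\phi_k'}$.

In both cases the boundary terms in time add up to $\la\eps_1^2\sup_I\|a\|_\infty$. This proves the lemma. \qed

\section{Energy estimates, II: low frequencies}\label{S5}

We prove Lemma \ref{low}. The difficulty is that the top factors have no angular regularity.

\subsection{Reduction to triangles that are not flat}

We may replace $W'$ by $P_{\le M/2}W'$. By \eqref{moser}, $\|P_{\le M}\LL_\sigma\NN(Y)\|_\HH\lesssim M\fa\eps_1$. So both truncated top factors are sums of four waves $e^{-it\Lambda_\sigma}f(t)$, of frequency at most $M$, with $\|f\|_2+T\|\partial_tf\|_2\lesssim\eps_1M^2$. It therefore suffices to show that
\begin{equation}\label{goal5}
\Big|\int_I\int a\cdot e^{-it\Lambda_{\sigma_2}}f_2\cdot e^{-it\Lambda_{\sigma_3}}f_3\,dx\,dt\Big|\lesssim\eps_1M^{-5}
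\end{equation}
whenever $f_2,f_3$ have frequency at most $M$ and $\|f_i\|_2+T\|\partial_tf_i\|_2\le1$ on $I$.

In the part with the cutoff $1-\varphi(\Phi/\theta)$ we integrate by parts in time. By \eqref{kernel}, \eqref{decayX} and \eqref{dt}, it is $\la\eps_1M^3T^{-1/3}$. The other part is a multiple of $\TT_{I,0}(f_1,f_2,f_3)$, where $f_1$ is the profile of $a$. By \eqref{W1} we may take $f_2,f_3$ independent of time, if we allow any $\tau$. By the Cauchy--Schwarz inequality we may take them to be single modes.

Let $L=M^{36}\approx T^{0.0036}$. By \eqref{atom} and Lemma \ref{late}, the atoms with $R>L$ contribute $\la\eps_1L^{-1/2+\kappa}$ to $\|f_1\|_{\WW(I)}$. They are acceptable by \eqref{L2tri}. The remaining atoms are constant on $I$. By \eqref{BV} and \eqref{atom}, their contribution satisfies
\[
|g_1|+L^{-1}|g_1'|\la\eps_1L^{8\kappa},\qquad|g_1^{(j)}|\lesssim_j\eps_1TL^j .
\]
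By \eqref{dom} and \eqref{M2}, the region $\ell\le2/L$ contributes $\la\eps_1L^{8\kappa}M^3L^{-1/4}$, which is acceptable. So we may insert $\chi_{1/L}$ in \eqref{tri}.

If $|n_2|\le T^{1/2}$, we apply Lemma \ref{ibp} in $r_1$. By \eqref{angles} we can take $\beta\approx1/L$ and $N=T^{1/2}L$, so the result is negligible.

\subsection{Large angular frequencies}

Let $|n_2|>T^{1/2}$. By Lemma \ref{geom} the three types are not all equal up to sign. Exchanging the indices $2$ and $3$ if necessary, before splitting into cases, we may assume that
\[
\mathfrak d:=1/d_{\sigma_1}-1/d_{\sigma_3}\ne0 .
\]
In \eqref{tri} we use the variables $x=\lambda_2$, $y=\lambda_3$, $z=\Phi$, so that
\[
d_{\sigma_1}r_1^2=(z-x-y)^2-1,\qquad d_{\sigma_2}r_2^2=x^2-1,\qquad d_{\sigma_3}r_3^2=y^2-1 .
\]
The norms of $g_2$ in $L^2(dx)$ and of $g_3$ in $L^2(dy)$ are $O(1)$. The integrals in $s$ and $z$ cost a factor $\log T$. So it suffices to prove, for fixed $|z|\le2\theta$, that $\|\mathcal S\|_{L^2\to L^2}\lesssim L^{-1}$, where
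\[
\mathcal Sg(y)=\int e^{\pm in_2\alpha_1}\,\mathfrak b(x,y)g(x)\,dx,\qquad
\mathfrak b=\frac{g_1}{\eps_1}\,e^{\mp in_1\alpha_2}\chi_{1/L}\,\varphi\Big(\frac{r_2}M\Big)\varphi\Big(\frac{r_3}M\Big)\frac{|\lambda_1\lambda_2\lambda_3|}{\triangle}.
\]
On the support of $\mathfrak b$ we have $r_i\ge\ell\ge1/L$, and $\triangle\gtrsim1/L$ because two sides exceed $1/2$. Also $|dr_i/d\lambda_i|\lesssim L$ and $|d^2r_i/d\lambda_i^2|\lesssim L^3$. By \eqref{angles},
\[
|\mathfrak b|+|\partial_x\alpha_1|\lesssim L^2,\qquad|\partial_x\mathfrak b|+|\partial_x^2\alpha_1|\lesssim L^4 .
\]

We claim that for all $x$, all $0<\beta\le1$ and all real $\mu=O(L^2)$,
\begin{equation}\label{sublevel}
\big|\{y:(x,y)\in\supp\mathfrak b,\ |\partial_x\alpha_1-\mu|\le2\beta\}\big|\lesssim(M^6L^2\beta)^{1/4}.
\end{equation}
Differentiating the law of cosines, and using Heron's formula, we find
\begin{align*}
4\triangle\,\partial_x\alpha_1&=\partial_x(r_1^2)-\frac x{x^2-1}(r_1^2+r_2^2-r_3^2),\\
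16\triangle^2&=2r_2^2(r_1^2+r_3^2)-r_2^4-(r_1^2-r_3^2)^2 .
\end{align*}
Since $r_1^2-r_3^2=\mathfrak dy^2+\cdots$, the function $16\triangle^2((\partial_x\alpha_1)^2-\mu^2)$ is a quartic polynomial in $y$. Its leading coefficient is
\[
\mathfrak d^2\Big(\frac{x^2}{(x^2-1)^2}+\mu^2\Big)\gtrsim M^{-2}.
\]
On the set in \eqref{sublevel} this polynomial is $O(M^4L^2\beta)$. Hence $y$ lies within $O((M^6L^2\beta)^{1/4})$ of one of its four roots, which proves the claim.

The kernel of $\mathcal S\mathcal S^*$ is
\[
\mathcal K(y,y')=\int e^{\pm in_2(\alpha_1(x,y)-\alpha_1(x,y'))}\,\mathfrak b(x,y)\overline{\mathfrak b(x,y')}\,dx .
\]
Split it with the cutoff $\varphi((\partial_x\alpha_1(x,y)-\partial_x\alpha_1(x,y'))/\beta)$. In the first part use \eqref{sublevel}, and in the second integrate by parts once in $x$. Since $|x|,|y|\lesssim M=L^{1/36}$,
\[
\sup_{y'}\int|\mathcal K(y,y')|\,dy\lesssim L^5\beta^{1/4}+L^9T^{-1/2}\beta^{-2}.
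\]
For $\beta=L^{-28}$ this is $O(L^{-2})$, because $L^{67}\le T^{1/2}$. Schur's test gives $\|\mathcal S\|\lesssim L^{-1}$. This proves \eqref{goal5}, and with it Lemma \ref{low} and Proposition \ref{energy}. \qed

\section{Dispersive control I: the exterior region and the profiles}\label{S6}

This section and the next prove the following.

\begin{proposition}\label{disp}
Under the hypotheses of Proposition \ref{boot}, $\mathcal Z(T_*)\lesssim\eps_1^2$.
\end{proposition}

\subsection{The exterior region} The next lemma does not use the bound on $\mathcal Z$.

\begin{lemma}\label{ext}
For every interval $I\subset[0,T]\cap[0,T_*]$ and every $|\tau|\le\theta/2$,
\begin{gather}
\sup_I\|\LL_\sigma\NN(Y^T)\|_2\la\eps_1^2T^{-3/2+2\kappa},\label{ext1}\\
\Big\|\int_Ie^{is\tau}e^{is\Lambda_\sigma}\LL_\sigma\NN(Y^T)\,ds\Big\|_2\la\eps_1^2T^{-1+4\kappa}.\label{ext2}
\end{gather}
\end{lemma}

\begin{proof}
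For small solutions the flux in \eqref{cons} is at most $2\mathfrak e$. So the energy in $|x|\ge T+2t$ does not increase, and Lemma \ref{datalem} gives $\|Y^{T/2}\|_2\lesssim\eps_1T^{-1/2+\kappa}$ on $I$. Also $\|Y^{T/2}\|_\HH\lesssim\eps_1$. By \eqref{trunc} and the Sobolev inequality $|x|^{1/2}|f(x)|\lesssim\|\langle\nabla\rangle\langle\Omega\rangle f\|_2$,
\[
\|\langle\nabla\rangle^5\langle\Omega\rangle Y^{T/2}\|_2\la\eps_1T^{-1/2+\kappa},\qquad\|Y^{T/2}\|_{W^{3,\infty}}\la\eps_1T^{-1+\kappa}.
\]
The same bounds hold for $Y^T$. They give \eqref{ext1}, and they give \eqref{ext2} for the cubic term.

Multiply \eqref{Ysys} by the cutoff that defines $Y^T$. On its support $Y=Y^{T/2}$, and its derivatives are $O(1/T)$. Hence
\[
\|\LL_\sigma Y^T\|_2+T\|\DD\LL_\sigma Y^T\|_2\la\eps_1T^{-1/2+2\kappa}.
\]
In the quadratic terms \eqref{quad}, truncate the inputs by \eqref{trunc}, split them into modes, and apply Lemma \ref{NF}. The term $\RR'$ satisfies \eqref{ext2} by Bernstein's inequality. The term $\RR$ satisfies it by \eqref{L2tri} with $M=4K$ and \eqref{W1}.
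\end{proof}

\subsection{The profile on a dyadic time interval} In the rest of Sections \ref{S6} and \ref{S7}, $I\subset I_T$ is an interval. The atoms with $R<T$ are constant on $I$. The others are controlled by the following lemma, which is the reason for the parameter $\tau$ in $\mathcal Z$.

\begin{lemma}\label{late}
We have $\|\sum_{R\ge T}f_{\sigma,R}\|_{\WW(I)}\la\eps_1T^{-1/2+\kappa}$.
\end{lemma}

\begin{proof}
We apply \eqref{W2}. The sum is $O(\eps_1T^{-1/2+\kappa})$ in $L^2$. Its time derivative is $\partial_tV_\sigma$, whose norm in $L^2(I;L^2)$ is $\la\eps_1^2T^{-1/2}$ by \eqref{dt}. Finally, $\NN(Y)=F_T+\NN(Y^T)$ on $I$. So the last term in \eqref{W2} is controlled by $\mathcal Z\le\eps_1$ and \eqref{ext2}.
\end{proof}

\begin{lemma}\label{split}
On $I$, the profile of a low wave is a sum of $\la1$ pieces $f$, each with a single mode and frequency at most $2K$. Each piece has a \emph{size} $A$. Either $A=\eps_1T^\kappa$, or $A=\eps_1T^{6\kappa}$ and $\widehat f$ is supported in $|\xi|\le1/2$. Each piece is of one of two kinds:
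\begin{itemize}
\item \emph{small}: $\|f\|_{\WW(I)}\la AT^{-1/2}$;
\item \emph{outgoing}: $f=q(D)P_{\le K}P_k\Pi_nf_{\sigma,R}$ with $K^{20}R\le Tk_-$, and $\|\widehat f\,\|_\infty\la A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k_R=K^{20}R/T$. By \eqref{atom} and Lemma \ref{late}, the atoms with $k_R>1/4$ form a small piece of size $\eps_1T^\kappa$. Now let $k_R\le1/4$, and let $g$ be as in Lemma \ref{radial}.

The dyadic frequencies $k\le k_R$ together form a piece supported in $|\xi|\le1/2$, hence in $S_\sigma$. Its $L^2$ norm is $\la(k_R\|g\|_\infty\|g\|_1)^{1/2}\la\eps_1T^{-1/2}R^{8\kappa}$, and also $\la\eps_1R^{-2/3}$. Use the first bound if $R\le T^{3/4}$ and the second otherwise. This is a small piece of size $\eps_1T^{6\kappa}$.

The frequencies $k>k_R$ give outgoing pieces. For $k\ge1/2$ the size is $\eps_1T^\kappa$, by \eqref{sup}. For $k\le1/4$, \eqref{BV} and \eqref{sup} give $|g|\la\eps_1\min(R^{8\kappa},T^{1/2}R^{-2/3})\le\eps_1T^{6\kappa}$.
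\end{proof}

\section{Dispersive control II: improved control of the atoms}\label{S7}

By \eqref{ext2} and \eqref{L2enough}, the last two terms of \eqref{FR} contribute $O(\eps_1^2)$ to $\mathcal Z$. So Proposition \ref{disp} follows from the next lemma.

\begin{lemma}
If $I\subset I_T$ and $|\tau|\le\theta/2$, then $\big\|\int_Ie^{is\tau}e^{is\Lambda_\sigma}\LL_\sigma\NN(Y)\,ds\big\|_{\sigma,T}\lesssim\eps_1^2$.
\end{lemma}

The proof occupies this section.

\subsection{The main decomposition}

In \eqref{quad} we replace the inputs by low waves, discard $q_3$, and apply Lemma \ref{NF}. By \eqref{decayp} and \eqref{dt}, the terms $\RR'$ and the contribution of the cubic term are $\la\eps_1^2T^{-1}$ in $L^2$. They are acceptable by \eqref{L2enough}.

It remains to consider the resonant output $\RR$ of two pieces $f_1,f_2$ from Lemma \ref{split}. In a resonant triangle two sides exceed $1/2$, so we may assume that the sizes satisfy
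\[
A_1A_2\le\eps_1^2T^{7\kappa}.
\]
We use subsection \ref{polar} with $M=4K$. If both pieces are small, \eqref{L2tri} gives $\|\RR\|_2\la\eps_1^2T^{-1+7\kappa}$, and \eqref{L2enough} applies. So we may assume that $f_1$ is outgoing, with parameters $k,R$. It suffices to prove that
\begin{equation}\label{goal7}
\|\RR\|_2\la\eps_1^2T^{-1/2},\qquad\|\mathbf 1_{S_\sigma}\widehat\RR\|_2\la\eps_1^2T^{-7/10},\qquad\|w_T\widehat\RR\|_1\la\eps_1^2T^{-1+7\kappa}.
\end{equation}
We argue by duality. For the first two bounds the test function has $\|G_3\|_2\lesssim1$, and for the third it has $G_3\le(r_3+T^{-1})^{-1/2}$.

An outgoing wave interacts only through nearly flat triangles. This is the angular integration by parts of \cite{De,DIP}. Let
\[
\ell_0=K^2/(Tk_-)\le K^{-18}.
\]
In the part of \eqref{tri} with the cutoff $\chi_{\ell_0}$, apply Lemma \ref{ibp} in $r_1$. By \eqref{atom} and \eqref{angles} we can take $\beta\approx k_-$ and $N=K/\ell_0+R+K^{10}$. Here $\beta^{-1}\lesssim1/\ell_0$ unless the integrand vanishes, since $r_1\ge\ell$. So this part is negligible, and we may use \eqref{dom} on the set $\ell\le2\ell_0$. This remains true if \eqref{tri} contains an extra cutoff $m$ with $|\partial_{r_1}^jm|\lesssim_jK^{10j}$. Since $G_1\la A_1k_-^{1/2}$,
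\begin{equation}\label{G1}
G_1\ell_0^{1/4}\la A_1T^{-1/4},\qquad G_1\ell_0^{1/2}\la A_1T^{-1/2}.
\end{equation}

\subsection{An outgoing piece and a small piece}

We may take $f_2$ independent of time, with $\|G_2\|_2\la A_2T^{-1/2}$, if we allow any $\tau$. Then \eqref{G1}, together with \eqref{M2} and \eqref{M3} respectively, gives
\[
\|\RR\|_2\la A_1A_2T^{-3/4},\qquad\|w_T\widehat\RR\|_1\la A_1A_2T^{-1}.
\]
These bounds imply \eqref{goal7}.

\subsection{Two outgoing pieces}

Let $f_i$ have parameters $k_i,R_i$, with $R_1\le R_2$. For fixed $\xi_3$, the gradient of $\Phi$ in $\xi_1$ is
\[
\Xi=d_{\sigma_1}\xi_1/\lambda_1-d_{\sigma_2}\xi_2/\lambda_2 .
\]
Let $m=\varphi(K^8|\Xi|^2)$. Since $2\xi_1\cdot\xi_2=r_3^2-r_1^2-r_2^2$, this is a function of $r$, with $|\partial_{r_1}^jm|\lesssim_jK^{10j}$. Each derivative of $\widehat{f_i}$ costs $R_i+K/k_i\lesssim TK^{-19}$. By Lemma \ref{ibp} in $\xi_1$, with $\beta=K^{-4}$, the part with the cutoff $1-m$ is negligible.

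On the support of $m$ the speeds of the two inputs differ by $O(K^{-4})$. By Lemma \ref{geom}(iii), the inputs are the daughters and the output is the parent. So $\sigma=\pm b$ and $r_3>\gamma$, which proves the second bound in \eqref{goal7}.

One daughter is acoustic, so both speeds are at most $\sqrt d+O(K^{-4})$. By \eqref{vstar} both inputs are slow. One of $r_1,r_2$ exceeds $1/2$, so both are $\gtrsim1$. Thus $\ell_0\la1/T$, and \eqref{sup} gives $|g_1|+|g_2|\la\eps_1$ on the region of integration. Now \eqref{M3}, with $i=3$ and $j=2$, gives the first bound in \eqref{goal7}.

For the third bound we have $G_3\lesssim1$. If $R_2\ge T^{1/2}$, then \eqref{M4} and \eqref{BV} give
\[
\|w_T\widehat\RR\|_1\la\eps_1T^{-1/2}\cdot\eps_1R_2^{-1+8\kappa}\le\eps_1^2T^{-1+4\kappa}.
\]
If $R_2<T^{1/2}$, we do not localize in $\ell$. Instead we apply Lemma \ref{ibp} in $\xi_1$ once more, with $N=T^{1/2}$, to reduce to $|\Xi|\lesssim KT^{-1/2}$. The function $\xi_1\mapsto|\lambda_1|+|\lambda_2|$ is convex, with Hessian $\gtrsim K^{-3}$ for $|\xi_1|\lesssim K$, and its minimum is $\Gamma(r_3)$. So $\xi_1$ lies in a disc of area $\la1/T$, on which $|\Phi\mp(\lambda_b-\Gamma)(r_3)|\la1/T$. Integrating in time, we bound this part of $\widehat\RR$ pointwise by
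\[
\la\eps_1^2T^{-1}\big(|(\lambda_b-\Gamma)(r_3)\mp\tau|+T^{-1}\big)^{-1},\qquad\gamma<r_3\le4K .
\]
By \eqref{Gamma} its integral is $\la\eps_1^2T^{-1}$. This proves \eqref{goal7} and Proposition \ref{disp}. \qed

\section{Estimates on phase functions}\label{S8}

\subsection{Resonant triangles}

We call a triangle, possibly flat, \emph{resonant} if $|\Phi|\le c_0/(1+\min_ir_i)$. By \eqref{param}, this holds whenever $r_1\le2K$ and $|\Phi|\le2\theta$. The \emph{speed} of the wave $i$ is $v_i=|\lambda'_{\sigma_i}(r_i)|$, so that
\[
v_i^2=d_{\sigma_i}(1-\lambda_i^{-2}).
\]
Acoustic waves, those of type $\pm e$, have speed less than $\sqrt d$. A frequency is slow exactly when its speed is at most
\begin{equation}\label{vstar}
v_*:=\lambda_b'(\gamma)=\sqrt{2/(3-d)}>\sqrt d .
\end{equation}

\begin{lemma}\label{geom}
If $c_0=c_0(d)<1/2$ is small enough, every resonant triangle has the following properties.

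(i) One of the numbers $\lambda_1,\lambda_2,\lambda_3$ has the sign opposite to the other two. We call its index $p$ the \emph{parent}, and the other indices $i,j$ the \emph{daughters}.

(ii) The parent has type $\pm b$, and at least one daughter has type $\pm e$. Moreover $r_p>\gamma$ and $\max(r_i,r_j)>1/2$.

(iii) $v_p-\max(v_i,v_j)\gtrsim r_p^{-3}$.
\end{lemma}

\begin{proof}
Part (i) holds because each $|\lambda_i|\ge1$. Thus $\pm\Phi=|\lambda_p|-|\lambda_i|-|\lambda_j|$. For $\sigma\in\{e,b\}$,
\[
\lambda_\sigma(r_i)+\lambda_\sigma(r_j)-\lambda_\sigma(r_p)\ge\frac1{1+2\min(r_1,r_2,r_3)} .
\]
This is clear if $r_p$ is the shortest side. If $r_i$ is the shortest, the left side is at least $\lambda_\sigma(r_i)-\sqrt{d_\sigma}\,r_i\ge1/(1+2r_i)$. Since $\lambda_b\ge\lambda_e$, this inequality excludes an acoustic parent, and it excludes three waves of type $\pm b$. Next, by convexity,
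\[
\sqrt{1+r_p^2}+c_0\ge\lambda_e(r_i)+\lambda_e(r_j)\ge2\lambda_e(r_p/2)=\sqrt{4+dr_p^2}.
\]
For $r_p\le\gamma$ the two radicands differ by at least $1$, so this fails if $c_0$ is small. Hence $r_p>\gamma>1$, and the triangle inequality completes (ii). Finally, $|\lambda_p|\ge|\lambda_i|+1/2$ gives $v_p^2-v_i^2\ge\lambda_i^{-2}-\lambda_p^{-2}\ge\frac12|\lambda_p|^{-3}$.
\end{proof}

For daughter types $\sigma',\sigma''\in\{e,b\}$, not both equal to $b$, let
\[
\Gamma(\zeta)=\min_{x\in\R}\big[\lambda_{\sigma'}(x)+\lambda_{\sigma''}(\zeta-x)\big].
\]
By strict convexity the minimum is attained at a single point $x$, between $0$ and $\zeta$. The function $\Gamma$ is smooth and even, and $\Gamma(|\xi|)$ is the only critical value of $\eta\mapsto\lambda_{\sigma'}(|\eta|)+\lambda_{\sigma''}(|\xi-\eta|)$ on $\R^2$. At the minimum, $\Gamma'(\zeta)=\lambda_{\sigma'}'(x)=\lambda'_{\sigma''}(\zeta-x)$. Therefore
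\begin{equation}\label{Gamma}
1\lesssim\Gamma'(\zeta)<\sqrt d<v_*\le\lambda_b'(r)\qquad\text{for }\zeta\ge1,\ r\ge\gamma .
\end{equation}

\subsection{Proof of Lemma \ref{measure}}

We may assume that $\Sigma_z$ is not empty. The parent $p$ is then determined by the signs of the types. We split according to which side is longest. In each of the three convex regions $\ell=\iota_1r_1+\iota_2r_2+\iota_3r_3$, with fixed signs $\iota_i$. By the \emph{$i$-th marginal} of a measure we mean the density of its image under $r\mapsto r_i$.

\smallskip
{\bf Step 1: the daughters.} Let $i,j$ be the daughters. Fix $r_i$ and $\ell$. This defines a segment parametrized by $r_p$, on which $dr_j=\pm dr_p$. At every point of the segment with $|\Phi|\le2\theta$, the derivative $d\Phi/dr_p$ has the sign of $\lambda_p$, and size at least $v_p-v_j\gtrsim M^{-3}$. So $\Phi$ takes each value in $[-2\theta,2\theta]$ at most once, and
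\begin{equation}\label{slice}
T\int\mathbf 1_{\Sigma_z}\,dr_p\lesssim M^3\qquad\text{for fixed }r_i,\ \ell .
\end{equation}
Integrating against $\ell^{-1/2}d\ell$, we see that the marginals of $\nu'$ on the daughters are $O(M^3\ell_0^{1/2})$. This is \eqref{M4}.

\smallskip
{\bf Step 2: proof of \eqref{M1}.} By symmetry we may restrict to $r_i\ge r_j$. Then $r_i>1/2$ and $|\partial\Phi/\partial r_i|\gtrsim1$. By the Cauchy--Schwarz inequality, the region $\ell\ge T^{-2}$ contributes at most
\[
\Big(T\int_{\Sigma_z,\ r_i>1/2}G_p^2G_j^2\,dr\Big)^{1/2}\Big(T\int_{\Sigma_z,\ \ell\ge T^{-2}}G_i^2\,\frac{dr}\ell\Big)^{1/2}.
\]
Integrating first in $r_i$, the first factor is $O(\|G_p\|_2\|G_j\|_2)$. By \eqref{slice}, the second is $O((M^3\log T)^{1/2}\|G_i\|_2)$. In the region $\ell\le T^{-2}$ we drop the condition on $\Phi$, and get at most
\[
T\int_0^{T^{-2}}\ell^{-1/2}d\ell\cdot\|G_1\|_{L^1[0,M]}\|G_2\|_2\|G_3\|_2\lesssim M^{1/2}\|G_1\|_2\|G_2\|_2\|G_3\|_2 .
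\]

\smallskip
{\bf Step 3: the parent.} Fix $r_p>\gamma$ and $\ell\le1/4$. Put $x=\iota_ir_i$ and $\zeta=\ell-\iota_pr_p$, so that $\iota_jr_j=\zeta-x$ and $|\zeta|=r_p\pm\ell\ge1$. Then
\[
\pm\Phi=\Psi-F(x),\qquad\Psi=\lambda_b(r_p)-\Gamma(r_p\pm\ell),
\]
where $F$ is convex, has minimum $0$, and satisfies $F''\gtrsim M^{-3}$ for $|x|\le2M$. Hence $|F'|\gtrsim M^{-3/2}F^{1/2}$ there. So the marginal $m_p$ of $\nu'$ on the parent satisfies
\[
m_p(r_p)\lesssim M^{3/2}\int_0^{\ell_0}\ell^{-1/2}\big(|\Psi\mp z|+T^{-1}\big)^{-1/2}\,d\ell .
\]
By \eqref{Gamma}, $\partial\Psi/\partial r_p\gtrsim1$ and $|\partial\Psi/\partial\ell|\gtrsim1$. Using the first fact with Minkowski's inequality, and the second directly, we obtain
\[
\|m_p\|_2\la M^{3/2}\ell_0^{1/2},\qquad\|m_p\|_\infty\la M^{3/2}.
\]
Now suppose that one daughter has frequency at most a small constant $c_1$. The other has frequency greater than $1/2$, so $|F'|\ge|v_i-v_j|\gtrsim1$. The parent marginal of this part of $\nu'$ is therefore $O(\ell_0^{1/2})$.

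\smallskip
{\bf Step 4: proof of \eqref{M2} and \eqref{M3}.} Let now $i\ne j$ be any two indices. At least one of them is a daughter. So one of the two marginals of $\nu'$ is $O(M^3\ell_0^{1/2})$, and the other is $\la M^3$. The Cauchy--Schwarz inequality gives \eqref{M2}.

All marginals of $\nu'$ are $\la M^4\ell_0^{1/2}$ in $L^2$, which proves \eqref{M3} on the set $r_j\ge c_1$. On the set $r_j\le c_1$ the index $j$ is a daughter, and all marginals are $O(M^3\ell_0^{1/2})$ in $L^\infty$. There \eqref{M3} follows from the Cauchy--Schwarz inequality and $\int_0^1(r+T^{-1})^{-1}dr\lesssim\log T$. \qed

\end{document}
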